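\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\tl}{\tilde\ell}
\newcommand{\tu}{\tilde u}
\newcommand{\trho}{\tilde\rho}
\newcommand{\tb}{\tilde\beta}
\newcommand{\pa}{\partial^\alpha}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Semiclassical and relaxation limits of the bipolar quantum
hydrodynamic model for large data}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the bipolar quantum hydrodynamic model in $\R^3$ with scaled Planck
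constant $\eps$ and relaxation time $\tau$. Initial data of any size in $H^3$
with no vacuum generate a global strong solution once $\eps$ and $\tau$ are
small. The pressures may be any increasing smooth laws when the doping is flat.
The doping may be arbitrarily large and may change sign when the pressures are,
for instance, isothermal. The semiclassical, relaxation and combined limits hold
uniformly for all $t\ge0$. In the combined limit the error is $O(\eps^2+\tau)$
in general and $O(\eps^2+\tau^2)$ for initial velocities of order $\tau$. Both
rates are optimal.
\end{abstract}

\noindent\textbf{Key words}: Quantum hydrodynamics; large data; semiclassical
limit; relaxation limit; doping profile.

\section{Introduction}

The quantum hydrodynamic (QHD) model describes the charge carriers in a very
small semiconductor device as compressible fluids that feel the Bohm potential
\cite{Gardner,MRS}. For two species $i=a,b$ with charges $q_a=1$, $q_b=-1$, and
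on the diffusive time scale, it reads
\begin{gather}
\partial_t\rho_i+\nabla\cdot(\rho_iu_i)=0,\label{S1}\\
\tau^2(\partial_tu_i+u_i\cdot\nabla u_i)+u_i+\frac{\nabla P_i(\rho_i)}{\rho_i}
=q_iE+\frac{\eps^2}{2}\nabla\Big(\frac{\Delta\sqrt{\rho_i}}{\sqrt{\rho_i}}\Big),
\label{S2}\\
\nabla\cdot E=\rho_a-\rho_b-\cC(x),\qquad \nabla\times E=0,\label{S3}\\
(\rho_i,\tau u_i)|_{t=0}=(\rho_{i0},v_{i0}),\qquad x\in\R^3 .\label{S4}
\end{gather}
Here $\rho_i$ is the density, $P_i$ the pressure, $E$ the electric field and
$\cC$ the doping profile. The Debye length is normalized to one. The physical
time is $t/\tau$ and the physical velocity is $\tau u_i$, so the data in
\eqref{S4} are ill prepared.

We allow $\eps$ and $\tau$ to vanish. The choice $\eps=0$ gives the hydrodynamic
(HD) model, $\tau=0$ gives the quantum drift-diffusion (QDD) model, and
$\eps=\tau=0$ gives the drift-diffusion (DD) model
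\begin{equation}\label{DD}
\partial_t\rho_i=\nabla\cdot\big(\nabla P_i(\rho_i)-q_i\rho_iE\big),
\end{equation}
coupled with \eqref{S3}. When $\tau=0$, only the densities are prescribed at
$t=0$.

We first recall the results for small data. For one carrier, global solutions
near a steady state were constructed by Li and Marcati \cite{LM}, and the limit
$\tau\to0$ at fixed $\eps$ was justified by J\"ungel, Li and Matsumura
\cite{JLM}. Our starting point is the paper of Zhang, Li and Zhang \cite{ZLZ}.
For constant doping and small perturbations of a constant state, with six
derivatives on the densities and five on the velocities, they proved global
existence for \eqref{S1}--\eqref{S4}. They obtained the limits $\eps\to0$ and
$(\eps,\tau)\to0$ by compactness, on bounded time intervals and without a rate.
The same authors showed in \cite{LZZ} that the decay in time is in general only
algebraic. Stability and the semiclassical limit on an interval were studied in
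\cite{HMZ}. For the classical model, steady states with large doping were
treated by Guo and Strauss \cite{GS}.

We next turn to large data. For classical models on an interval, Nishibata and
Suzuki \cite{NS} observed that a small relaxation time can replace the smallness
of the data. In several dimensions this was proved by Peng \cite{Peng} for the
damped isothermal Euler equations. It was recently proved for the Euler--Poisson
system by Peng, Shou and Xu \cite{PSX} in the whole space and by Choi and Jung
\cite{CJ} on the torus, with a global error of order $\tau$. These two papers
concern one carrier, isothermal pressure, constant doping and $\eps=0$. For the
unipolar QHD model at fixed $\eps$, Antonelli, Marcati and Zheng \cite{AMZ1}
studied the relaxation limit in one dimension, and they analysed the initial
layer in \cite{AMZ2}. Zheng \cite{Zheng} obtained the rate $\tau$ on the
two-dimensional torus, for constant doping and irrotational data whose norms are
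restricted in terms of the total mass. For bipolar classical fluids, a relative
energy estimate on finite time intervals is due to Alves and Tzavaras \cite{AT}.

In this paper we remove the smallness of the data and the flatness of the doping
from the theorems of \cite{ZLZ}. We lower the regularity needed for existence,
and we replace compactness by error estimates that are uniform in time and,
in the combined limit, optimal. Two features of the one-carrier problem in
\cite{PSX,CJ} are lost here. The DD model no longer preserves the range of the
initial density, and the field no longer produces exponential decay, because it
does not act on the neutral mode. We replace the first by De Giorgi iterations
driven by the dissipation of energy (Lemma~\ref{lem:DD}). We replace the second
by a coercivity inequality that holds around states of any size
(Lemma~\ref{lem:coer}). This inequality leads to one stability estimate, uniform
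in $\eps$, $\tau$ and $t$ (Proposition~\ref{prop}), from which the existence
theorem and all three limits follow.

Several ingredients are borrowed. The comparison with the DD solution, and the
treatment of the initial layer as a source that is small in $L^1$ in time,
follow \cite{Peng,PSX,CJ}. The use of $\eps\nabla\log\rho$ in an energy weighted
by $\rho$ comes from Benzoni-Gavage, Danchin and Descombes \cite{BDD}. The cross
term that recovers the dissipation of the density goes back to Shizuta and
Kawashima \cite{SK}.

Section 2 contains the main results and two preliminary lemmas. The proofs are
given in Section 3.

\medskip\noindent\textbf{Notations.} We write $\|\cdot\|$ for the norm of
$L^2(\R^3)$ and $\|\cdot\|_k$ for that of $H^k(\R^3)$. The inner product of
$H^k$ is $\langle f,g\rangle_k=\sum_{|\alpha|\le k}\int\pa f\cdot\pa g$. The
space $L^pH^k$ is $L^p(I;H^k)$ on the time interval $I$ under consideration, and
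$D^j$ stands for the derivatives of order $j$. We often drop the index $i$;
norms are then summed over both species. We write $f\lesssim g$ for $f\le Cg$.
Unless stated otherwise, the positive constants $C$ and $c$ do not depend on
$\eps$, $\tau$ or time.

\section{Main results and preliminaries}

\subsection{Main results}

Throughout, $P_i\in C^\infty(0,\infty)$ and $P_i'>0$. We fix far-field densities
$\rho_a^*,\rho_b^*>0$ and put
\[
c^*=\rho_a^*-\rho_b^*,\qquad
h_i(\rho)=\int_{\rho_i^*}^{\rho}\frac{P_i'(r)}{r}\,dr .
\]
We assume one of the following two conditions.
\begin{itemize}
\item[(H1)] The doping is flat: $\cC\equiv c^*$.
\item[(H2)] For $i=a,b$, we have $h_i(0+)=-\infty$ and
$\liminf_{\rho\to\infty}P_i'(\rho)>0$.
\end{itemize}
Condition (H2) holds for the isothermal and Fermi--Dirac pressures, and it puts
no restriction on the size or the sign of $\cC$. An \emph{equilibrium} is a
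steady state $\bar U^\eps=(\bar\rho^\eps_i,0,\bar E^\eps)$ with
$\bar\rho_i^\eps>0$ and $\bar E^\eps=-\nabla\bar\phi^\eps$, where
$\bar\phi^\eps\to0$ at infinity and
\begin{equation}\label{equil}
h_i(\bar\rho^\eps_i)+q_i\bar\phi^\eps
=\frac{\eps^2}{2}\frac{\Delta\sqrt{\bar\rho^\eps_i}}{\sqrt{\bar\rho^\eps_i}},
\qquad-\Delta\bar\phi^\eps=\bar\rho^\eps_a-\bar\rho^\eps_b-\cC .
\end{equation}

Let $s\ge3$ be an integer and let $E_0$ be the initial field given by
\eqref{S3}. We measure the data by
\[
\Lambda=\|\rho_0-\rho^*\|_s+\eps\|\nabla\rho_0\|_s+\|v_0\|_s+\|E_0\|
+\|\cC-c^*\|_{s+2}.
\]
We measure a perturbation $(n,y,e)$ of density, velocity and field by
\[
N_s(n,y,e)=\|(n,\eps\nabla n,\tau y,e)\|_{L^\infty H^s}
+\|(\nabla n,\eps D^2n)\|_{L^2H^{s-1}}+\|(y,e)\|_{L^2H^s}.
\]
The time interval in the theorems is $(0,\infty)$.

\begin{theorem}[Global existence]\label{th1}
Assume {\rm(H1)} or {\rm(H2)}, and let $s\ge3$, $M\ge1$. There are $\delta,C>0$,
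depending only on $s$, $M$, $P_i$ and $\rho_i^*$, with the following property.
If $\eps,\tau\in[0,1]$ and
\begin{equation}\label{cond}
\Lambda\le M,\qquad \rho_{i0}\ge 1/M,\qquad(\eps+\tau)\Lambda\le\delta,
\end{equation}
then there are an equilibrium $\bar U^\eps$ and a global solution
$U^{\eps,\tau}=(\rho_i,u_i,E)$ of \eqref{S1}--\eqref{S4} such that
\begin{equation}\label{main}
C^{-1}\le\rho_i\le C,\qquad N_s(U^{\eps,\tau}-\bar U^\eps)\le C\Lambda .
\end{equation}
The solution is unique among those with positive lower bound for the densities
and with $N_3$ finite on bounded time intervals. As $t\to\infty$,
$\|(\rho-\bar\rho^\eps,\tau u,E-\bar E^\eps)(t)\|_{L^\infty}\to0$.
\end{theorem}

Condition \eqref{cond} covers arbitrary data when $\eps$ and $\tau$ are small.
It also covers all $\eps,\tau\in[0,1]$ when the data are small.

To state the limits, let $U'=(\rho',u',E')$ be the solution with the same data
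and with parameters $(\eps',\tau')$. We consider three cases.
\begin{center}
\begin{tabular}{llll}
 & $(\eps',\tau')$ & $k$ & $\omega$\\ \hline
(I) combined limit, $s\ge3$ & $(0,0)$ & $s-2$ &
 $(\eps^2+\tau^2)\Lambda+\tau\|v_0\|_s$\\
(II) semiclassical limit, $s\ge4$ & $(0,\tau)$ & $s-3$ & $\eps^2\Lambda$\\
(III) relaxation limit, $s\ge5$ & $(\eps,0)$ & $s-4$ &
 $\tau^2\Lambda+\tau\|v_0\|_s$
\end{tabular}
\end{center}
If $\tau'=\tau$ we put $u^L=0$. Otherwise the initial layer is
\begin{equation}\label{layer}
u^L=\tau^{-1}\exp(-t/\tau^2)\,z_0,\qquad z_0=v_0-\tau S_\tau u'(0),
\end{equation}
where $S_\tau$ is the projection onto frequencies of modulus at most $1/\tau$.

\begin{theorem}[Global semiclassical and relaxation limits]\label{th2}
Under the assumptions of Theorem~\ref{th1}, in each of the cases
{\rm(I)--(III)},
\begin{equation}\label{rate}
\sup_{t\ge0}\|(\rho-\rho',E-E')(t)\|_k+\|u-u'-u^L\|_{L^2H^k}\le C\omega .
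\end{equation}
\end{theorem}

\begin{theorem}[Optimality]\label{th3}
Fix the data, with $\rho_0-\rho^*\in H^{s+1}$, and let $(\eps,\tau)\to(0,0)$
with $\tau>0$.
\begin{itemize}
\item[\rm(i)] We have
$\tau^{-1}(\rho_i^{\eps,\tau}-\rho_i^{0,0})|_{t=\tau^2}\to
-(1-\exp(-1))\,\nabla\cdot(\rho_{i0}v_{i0})$ in $L^2$.
\item[\rm(ii)] Under {\rm(H1)} there are smooth data with $v_0=0$ for which
$\sup_t\|\rho^{\eps,\tau}-\rho^{0,0}\|\ge c(\eps^2+\tau^2)$ when $\eps,\tau$ are
small.
\end{itemize}
\end{theorem}

One would also like to treat large data at fixed $\eps$, with only $\tau$ small.
We do not prove this. The next theorem shows that for flat doping it is exactly
a question about the QDD model.

\begin{theorem}[Fixed Planck constant]\label{th4}
Assume {\rm(H1)}, and let $s\ge5$, $\eps\in(0,1]$, $\Lambda<\infty$ and
$\inf\rho_{i0}>0$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] The QDD model has a global solution satisfying \eqref{main} for
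some $C$.
\item[\rm(b)] For all small $\tau>0$, problem \eqref{S1}--\eqref{S4} has a global
solution satisfying \eqref{main} with $C$ independent of $\tau$.
\end{itemize}
When they hold, so does \eqref{rate} in case {\rm(III)}, with a constant
depending on the QDD solution.
\end{theorem}

For general data, (a) requires that a fourth-order equation of
Derrida--Lebowitz--Speer--Spohn type preserve strict positivity; see
\cite{BLS,MSS} for this equation. We know of neither a proof nor a
counterexample.

\begin{remark}
Theorem~\ref{th1} fails without a condition linking $\tau$ to the data. For
$\eps=0$, $\cC=0$ and two identical species, the system reduces to the damped
Euler equations, for which some large smooth solutions break down \cite{STW}.

The condition $h_i(0+)=-\infty$ is necessary if all doping profiles are to be
allowed. Suppose that $h_a(0+)=-L>-\infty$ and $h_b(\infty)=\infty$. Take
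$\cC\le c^*$ with $\cC\le-K$ on the unit ball. An equilibrium with $\eps=0$
satisfies $\bar\phi\ge0$ by the maximum principle, and $\bar\phi<L$ because
$\bar\rho_a>0$. Hence $\bar\rho_b\le R:=h_b^{-1}(L)$ and
$-\Delta\bar\phi\ge K-R$ on the ball. This gives $\bar\phi(0)\ge(K-R)/6$, which
is impossible for large $K$.
\end{remark}

\begin{remark}
For small $\Lambda$ it suffices to assume $P_i'(\rho_i^*)>0$, as in \cite{ZLZ}.
Indeed, the solution stays within $C\Lambda$ of $\rho^*$, so $P_i$ can be
modified elsewhere to satisfy (H2). Our assumptions are stronger than those of
\cite{ZLZ} in two minor respects. We take smooth pressures instead of $C^5$
ones. We also assume finite energy, $v_0,E_0\in L^2$, where \cite{ZLZ} uses
$L^6$ at the lowest order.
\end{remark}

\subsection{Some lemmas}

\begin{lemma}\label{lem:calc}
Let $r\ge3$ and $0\le j\le r-1$ be integers, and let $f,g,\xi\in L^6$.
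\begin{itemize}
\item[\rm(a)] $\|fg\|_j\lesssim\|\nabla f\|_{r-2}\|g\|_j$. If $j\ge1$, also
$\|fg\|_j\lesssim\|f\|_{r-1}\|\nabla g\|_{j-1}$. The same bounds hold for each
term of the Leibniz expansion.
\item[\rm(b)] $\|D^{l}f\,D^{l'}g\|\lesssim
\|f\|_{L^\infty}\|D^{l+l'}g\|+\|g\|_{L^\infty}\|D^{l+l'}f\|$ for $l,l'\ge0$.
\item[\rm(c)] Let $\Theta$ be smooth, $j\ge1$, and
$\|(w,\xi)\|_{L^\infty}+\|\nabla w\|_{r-1}\le B$. Then
\[
\|\nabla(\Theta(w+\xi)-\Theta(w))\|_{j-1}\le C_B\|\nabla\xi\|_{j-1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (b) is Moser's inequality \cite{Majda}. Part (a) follows from the
inequalities $\|g\|_{L^6}\lesssim\|\nabla g\|$ and
$\|g\|_{L^\infty}\lesssim\|\nabla g\|_1$, and from $H^l\cdot H^{l'}\subset L^2$
for $l,l'\ge0$ with $l+l'\ge2$.

For (c), apply the chain rule. Each term is a bounded function times $\xi\Pi$ or
$\Pi'\Pi$. Here $\Pi$ is a product of derivatives of $w$ of total order $l$, and
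$\Pi'$ is a product of derivatives of $\xi$ of total order $l'\ge1$. In the
first case $1\le l\le j$, so $\Pi\in H^1\subset L^3$ and we use $\xi\in L^6$. In
the second case $l+l'\le j$, and the Gagliardo--Nirenberg inequality gives
$\|\Pi'\|_{j-l'}\le C_B\|\nabla\xi\|_{j-1}$. Either $\Pi=1$ or
$\Pi\in H^{r-l}$, and the product rule above applies.
\end{proof}

From now on we write
\[
\ell_i=\log\rho_i,\quad g_i(\ell)=h_i(\exp\ell),\quad
p_i=g_i'(\ell_i)=P_i'(\rho_i),\quad\kappa=\frac{\eps^2}4,\quad
Q(\ell)=\Delta\ell+\tfrac12|\nabla\ell|^2 .
\]
The last term of \eqref{S2} is then $\kappa\nabla Q(\ell_i)$.

\begin{lemma}[Equilibria]\label{lem:eq}
Under the assumptions of Theorem~\ref{th1}, there are equilibria $\bar U^0$ and
$\bar U^\eps$ with densities in $[C^{-1},C]$ such that
\[
\|(\bar\rho^0-\rho^*,\bar\phi^0)\|_{s+4}\le C\Lambda,\qquad
\|(\bar\rho^\eps-\bar\rho^0,\bar E^\eps-\bar E^0)\|_{s+2}\le C\eps^2\Lambda .
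\]
They are smooth if $\cC$ is smooth, and constant under {\rm(H1)}.
\end{lemma}

\begin{proof}
Only (H2) needs a proof. For $\eps=0$, system \eqref{equil} is
\[
-\Delta\phi+J(\phi)=c^*-\cC,\qquad J(\phi)=h_b^{-1}(\phi)-h_a^{-1}(-\phi)+c^*.
\]
The function $J$ maps $\R$ onto $\R$, with $J'>0$ and $J(0)=0$. Modify $J$
outside the interval $\{|J|\le\|\cC-c^*\|_{L^\infty}\}$ so that $c\le J'\le C$.
The modified equation has a solution in $H^1$ by convex minimization. The
maximum principle shows that this solution takes its values in that interval.
Elliptic regularity gives the first estimate.

For $\eps>0$ write $\bar\ell^\eps=\bar\ell^0+\chi$ and
$\bar\phi^\eps=\bar\phi^0+\psi$, and evaluate $\rho,\ell,p$ at $\bar U^0$. Then
\eqref{equil} becomes
\begin{equation}\label{lin}
p_i\chi_i-\kappa\rho_i^{-1}\nabla\cdot(\rho_i\nabla\chi_i)+q_i\psi=w_i,\qquad
-\Delta\psi-\sum_iq_i\rho_i\chi_i=w,
\end{equation}
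where
\begin{align*}
w_i&=\kappa Q(\ell_i)+\tfrac\kappa2|\nabla\chi_i|^2
-\big(g_i(\ell_i+\chi_i)-g_i(\ell_i)-p_i\chi_i\big),\\
w&=\sum_iq_i\rho_i(\exp\chi_i-1-\chi_i).
\end{align*}
Regard $w_i,w$ as given. Test \eqref{lin} with $\rho_i(\chi_i+\nu q_i\psi)$ and
$\psi$, where $\nu>0$ is small and fixed. The resulting form dominates
$\|\chi\|^2+\kappa\|\nabla\chi\|^2+\|\psi\|_1^2$, so the Lax--Milgram lemma
solves \eqref{lin}. Differentiating \eqref{lin} gives, for $1\le j\le s+2$,
\begin{align*}
\|(\chi,\eps\nabla\chi)\|_j&\lesssim\|w_i\|_j+\|\psi\|_j
+\|(\chi,\eps\nabla\chi)\|_{j-1},\\
\|\psi\|_{j+1}&\lesssim\|(\chi,w)\|_{j-1}+\|\psi\|.
\end{align*}
By induction,
$\|(\chi,\eps\nabla\chi,\nabla\psi,\psi)\|_{s+2}\lesssim\|(w_i,w)\|_{s+2}$. We
have $\|\kappa Q(\ell)\|_{s+2}\lesssim\eps^2\Lambda\le\delta$, and the other
terms of $w_i,w$ are quadratic in $(\chi,\eps\nabla\chi)$. The contraction
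principle concludes the proof.
\end{proof}

\section{Proof of the main results}

Until Section~\ref{sec:final} we assume that $\rho_0-\rho^*$, $v_0$, $E_0$ and
$\cC-c^*$ lie in $H^\infty$. The quantitative bounds will not depend on this
extra regularity.

\subsection{Reformulation of the problem}

Let $U=(\rho,u,E)$ solve \eqref{S1}--\eqref{S3}. We compare it with an
approximate solution $\tilde U=(\trho,\tu,\tilde E)$. By this we mean that
$\trho-\rho^*$, $\tu$ and $\tilde E$ lie in $L^2$, that \eqref{S3} holds
exactly, and that
\begin{equation}\label{approx}
\begin{gathered}
\trho_t+\nabla\cdot(\trho\tu)=\nabla\cdot f,\\
\tau^2(\tu_t+\tu\cdot\nabla\tu)+\tu+\nabla g(\tl)-q\tilde E
-\kappa\nabla Q(\tl)=-G .
\end{gathered}
\end{equation}
Set
\begin{gather*}
n=\rho-\trho,\quad\xi=\ell-\tl,\quad y=u-\tu,\quad
e=E-\tilde E=-\nabla\varphi\quad(\varphi\in L^6),\\
\gamma=g(\ell)-g(\tl),\qquad m=\gamma+q\varphi,\qquad
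F=-\trho^{-1}\nabla\cdot f .
\end{gather*}
Subtracting the equations, we find
\begin{gather}
\xi_t+\nabla\cdot y+y\cdot\nabla\xi+y\cdot\nabla\tl+\tu\cdot\nabla\xi=F,
\label{d1}\\
\tau^2(y_t+u\cdot\nabla y+y\cdot\nabla\tu)+y+\nabla m
-\kappa\nabla\big(\Delta\xi+\tfrac12|\nabla\xi|^2+\nabla\tl\cdot\nabla\xi\big)=G,
\label{d2}\\
e_t=-\nabla\Delta^{-1}\nabla\cdot\sum_iq_i(\rho_iy_i+n_i\tu_i+f_i),\qquad
\nabla\cdot e=n_a-n_b.\label{d3}
\end{gather}

Fix $k\ge1$ and put $r=\max(k+1,3)$. The energy and the dissipation are
\begin{gather*}
\cH=\|(\xi,\eps\nabla\xi,\tau y,e)\|_k^2,\qquad \cD=\|y\|_k^2+X^2,\\
X^2=\|(\nabla\xi,\eps D^2\xi)\|_{k-1}^2+\|e\|_k^2 .
\end{gather*}
Note that $X^2\lesssim\cH$. We also use
\[
\tb(t)=\|(\nabla\tl,\eps D^2\tl)\|_{r-1},\qquad
|f|_k=\|f\|_{k+1}+\eps\|f\|_{k+2},
\]
and the weak norm
\[
W_T(\xi,y)=\sup_{[0,T]}\big(\|\xi\|_{W^{1,\infty}}+\|\nabla\xi\|_{L^3}\big)
+\big\|\,\|(\xi,y)\|_{W^{1,\infty}}+\eps\|D^2\xi\|_{L^\infty}\big\|_{L^2(0,T)} .
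\]

\subsection{The a priori estimates}

The first lemma says that the gradients of the $m_i$ control both the densities
and the field, without any smallness.

\begin{lemma}\label{lem:coer}
If $\|(\ell,\tl)\|_{L^\infty}+\|\nabla\xi\|_{L^3}+\|\nabla\tl\|_{r-1}\le B$, then
\[
\|\nabla\xi\|_{k-1}+\|e\|_{k+1}\le C_B\|\nabla m\|_{k-1}.
\]
\end{lemma}

\begin{proof}
Write $n_i=\sigma_i\gamma_i$, where $\sigma_i$ is a smooth positive function of
$(\ell_i,\tl_i)$. Put $\sigma=\sigma_a+\sigma_b$ and $\theta_i=\sigma_i/\sigma$.
Since $\gamma_i=m_i-q_i\varphi$, the Poisson equation becomes
\[
\sigma^{-1}\Delta\varphi=\varphi-\sum_iq_i\theta_im_i .
\]
Multiplying by $\Delta\varphi$ and integrating gives
\[
\int\sigma^{-1}|\Delta\varphi|^2+\|\nabla\varphi\|^2
=\int\nabla\varphi\cdot\nabla\sum_iq_i\theta_im_i .
\]
Moreover,
\[
\|\nabla(\theta_im_i)\|\le\|\nabla m_i\|+\|\nabla\theta_i\|_{L^3}\|m_i\|_{L^6}
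\lesssim\|\nabla m_i\|.
\]
Hence $\|e\|\lesssim\|\nabla m\|$. By Lemma~\ref{lem:calc}(c), the norms of
$\nabla\xi$, $\nabla n$ and $\nabla\gamma$ in $H^{k-1}$ are comparable. Therefore
\[
\|\nabla\xi\|_{k-1}+\|e\|_{k+1}\lesssim\|e\|+\|\nabla\gamma\|_{k-1}
\lesssim\|\nabla m\|_{k-1}+\|e\|_{k-1}.
\]
The last term is removed by interpolating between $\|e\|$ and $\|e\|_{k+1}$.
\end{proof}

\begin{proposition}\label{prop}
Let $\eps,\tau\in[0,1]$ and $0\le\beta\le B$. Suppose that on $[0,T]$
\begin{equation}\label{hyp}
\|\tl\|_{L^\infty}+\tb\le B,\qquad
W_T(\xi,y)+\|\tu\|_{L^2H^r}+\|(\tb-\beta)_+\|_{L^2(0,T)}\le B .
\end{equation}
There are $\delta_0,C>0$, depending only on $B$, $k$, $P_i$ and $\rho_i^*$, such
that the following hold.
\begin{itemize}
\item[\rm(i)] If $(\eps+\tau)\beta\le\delta_0$ and $f=f^1+f^2$, then
\[
\sup_{[0,T]}\cH+\int_0^T\!\cD\le C\bigg(\cH(0)
+\int_0^T\!\big(\|G\|_k^2+|f^2|_k^2\big)+\Big(\int_0^T|f^1|_k\Big)^2\bigg).
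\]
\item[\rm(ii)] If $f=G=0$, then $\cH(t)\le C\exp(Ct)\cH(0)$, with no smallness
condition.
\end{itemize}
\end{proposition}

\begin{proof}
Put
\[
A(t)=\|(\xi,y)\|_{W^{1,\infty}}+\eps\|D^2\xi\|_{L^\infty}+\|\tu\|_r
+(\tb-\beta)_+ .
\]
Then $\int_0^TA^2\le C$ and $\tb\le\beta+A$. We denote by $\cR$ any quantity
bounded by
\[
C\big(A\cH^{1/2}+\|G\|_k+|f^2|_k\big)\cD^{1/2}+C|f^1|_k\cH^{1/2}.
\]
In particular, $AX\cD^{1/2}$ is of this form. So is any term bounded by
$C(|f^1|_k+|f^2|_k)\min(\cH,\cD)^{1/2}$. We use Lemma~\ref{lem:calc} throughout.
Part (c) of that lemma lets us estimate $n$, $\gamma$ and $p-\tilde p$ in the
same way as $\xi$.

\medskip\noindent\textbf{Step 1. The weighted energy.}
Let $|\alpha|\le k$, and write $\eta=\pa\xi$, $z=\pa y$ and
$D_t=\partial_t+u\cdot\nabla$. Set
\[
\{v,w\}_\alpha=\pa(vw)-v\,\pa w-w\,\pa v,\qquad
\Gamma_\alpha=p\nabla\eta-\pa\nabla\gamma .
\]
In particular $\{v,w\}_0=-vw$. From \eqref{d1} and \eqref{d2},
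\begin{gather*}
D_t\eta+\rho^{-1}\nabla\cdot(\rho z)=F_\alpha,\\
\tau^2D_tz+z+\nabla\big(p\eta-\kappa\rho^{-1}\nabla\cdot(\rho\nabla\eta)\big)
=q\,\pa e+G_\alpha,
\end{gather*}
where
\begin{align*}
F_\alpha={}&\pa F-\{y,\nabla\xi\}_\alpha-[\pa,\tu]\cdot\nabla\xi
-[\pa,\nabla\tl]\cdot y,\\
G_\alpha={}&\pa G-\tau^2[\pa,u]\cdot\nabla y-\tau^2\pa(y\cdot\nabla\tu)
+\eta\nabla p+\Gamma_\alpha\\
&+\kappa\nabla\big(\tfrac12\{\nabla\xi,\nabla\xi\}_\alpha
+[\pa,\nabla\tl]\cdot\nabla\xi\big).
\end{align*}
Define
\[
H_\alpha=\frac12\sum_i\int\rho\big(\tau^2|z|^2+p\eta^2+\kappa|\nabla\eta|^2\big)
+\frac12\|\pa e\|^2,\qquad H=\sum_{|\alpha|\le k}H_\alpha .
\]
Then $H$ is comparable to $\cH$. We multiply the equation for $z$ by $\rho z$,
integrate by parts, and replace $\nabla\cdot(\rho z)$ by
$\rho(F_\alpha-D_t\eta)$. Using also \eqref{d3} and
$\frac d{dt}\int\rho\Phi=\int\rho D_t\Phi$, we obtain
\begin{align}
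\frac{dH_\alpha}{dt}+\sum_i\int\rho|z|^2
={}&\sum_i\int\rho\big(z\cdot G_\alpha+p\eta F_\alpha
+\kappa\nabla\eta\cdot\nabla F_\alpha\big)\notag\\
&-\sum_i\int\rho\big(\tfrac12g''(\ell)\eta^2\,\nabla\cdot u
+\kappa\nabla u:\nabla\eta\otimes\nabla\eta\big)\notag\\
&-\sum_iq\int\pa e\cdot\big([\pa,\rho]y+\pa(n\tu+f)\big).\label{id}
\end{align}

We now bound the right-hand side. By Lemma~\ref{lem:calc}(b),
\begin{gather*}
\|\{v,w\}_\alpha\|_1\lesssim\|v\|_{W^{1,\infty}}\|w\|_k
+\|w\|_{W^{1,\infty}}\|v\|_k,\\
\|\{y,\nabla\xi\}_\alpha\|\lesssim\|y\|_{W^{1,\infty}}\|\nabla\xi\|_{k-1}
+\|\nabla\xi\|_{L^\infty}\|y\|_k .
\end{gather*}
Write $\|w\|_{(\eps)}=\|w\|+\eps\|\nabla w\|$. Splitting $u=\tu+y$, we get
\begin{gather*}
\|\{y,\nabla\xi\}_\alpha\|_{(\eps)}+\|[\pa,\tu]\cdot\nabla\xi\|_{(\eps)}
\lesssim A\cD^{1/2},\qquad \|\pa F\|_{(\eps)}\lesssim|f|_k,\\
\tau^2\|[\pa,u]\cdot\nabla y\|+\tau^2\|y\cdot\nabla\tu\|_k
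+\kappa\|\nabla\{\nabla\xi,\nabla\xi\}_\alpha\|+\|n\tu\|_k\lesssim A\cH^{1/2}.
\end{gather*}
So the corresponding terms of \eqref{id} are $\cR$, apart from
$\int\rho p\xi F$ when $\alpha=0$, which we treat below. The term containing
$\kappa\nabla u$ and the term $\int\pa e\cdot\pa f$ are also $\cR$.

Suppose that $|\alpha|\ge1$. Then $\|\eta\|_{(\eps)}\lesssim X$, so the term
containing $g''$ is $\cR$. Since
$\nabla\gamma=p\nabla\xi+(p-\tilde p)\nabla\tl$, we have
\[
\Gamma_\alpha=-[\pa,\tilde p]\nabla\xi-[\pa,p-\tilde p]\nabla\xi
-\pa\big((p-\tilde p)\nabla\tl\big).
\]
Consequently,
\begin{equation}\label{Gam}
\|\Gamma_\alpha\|+\|\eta\nabla p\|
+\kappa\|\nabla([\pa,\nabla\tl]\cdot\nabla\xi)\|\lesssim(\tb+A)X .
\end{equation}
Likewise, splitting $\rho=\trho+n$,
\[
\|[\pa,\nabla\tl]\cdot y\|_{(\eps)}\lesssim\tb\|y\|_k,\qquad
\|[\pa,\rho]y\|\lesssim\tb\|y\|_k+A\cD^{1/2}.
\]
These terms contribute at most $C\beta\|y\|_kX+\cR$.

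Suppose that $\alpha=0$. The commutators vanish, and
\[
|\xi\nabla p+\Gamma_0|
=\big|g''(\ell)\xi\nabla\xi+(g''(\ell)\xi-p+\tilde p)\nabla\tl\big|
\lesssim|\xi||\nabla\xi|+\xi^2|\nabla\tl| .
\]
The $L^2$ norm of this expression is at most $CA\cH^{1/2}$. For any smooth
$\Theta$ we have $\|\nabla(\Theta(\ell,\tl)\xi)\|\lesssim\|\nabla\xi\|$, because
$\nabla\ell$ and $\nabla\tl$ are bounded in $L^3$. One integration by parts
therefore gives
\[
\Big|\int\rho g''\xi^2\nabla\cdot u\Big|\lesssim A\|\xi\|\|\nabla\xi\|,\qquad
\Big|\int\rho p\xi F\Big|\lesssim\|f\|\|\nabla\xi\| ,
\]
and these terms are $\cR$ too. We have proved
\begin{align}
\frac{dH_0}{dt}+c\|y\|^2&\le\cR,\label{E0}\\
\frac{dH}{dt}+c\|y\|_k^2&\le C\beta^2X^2+\cR.\label{Ek}
\end{align}
If $f=G=0$, then \eqref{Ek} and $X^2\lesssim H$ give $H'\le C(1+A^2)H$. This
proves (ii).

\medskip\noindent\textbf{Step 2. Dissipation of the densities and the field.}
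Write \eqref{d2} as
\[
\tau^2y_t+y+\nabla m-\kappa\nabla\Delta\xi=G',\qquad
\|G'\|_{k-1}\lesssim\|G\|_k+A\cH^{1/2}+\eps\tb X .
\]
Let $I=\tau^2\sum_i\rho_i^*\langle y_i,\nabla m_i\rangle_{k-1}$. Since
$\|\nabla m\|_{k-1}\lesssim X$, we have $|I|\le C\tau\cH$. Its derivative
satisfies
\begin{align}
\frac{dI}{dt}+\sum_i\rho_i^*\big(\|\nabla m\|_{k-1}^2
&+\kappa\langle\Delta\xi,\Delta m\rangle_{k-1}\big)
=\sum_i\rho_i^*\langle G'-y,\nabla m\rangle_{k-1}\notag\\
&-\tau^2\sum_i\rho_i^*\big(\langle\nabla\cdot y,\gamma_t\rangle_{k-1}
+q\langle y,e_t\rangle_{k-1}\big).\label{cross}
\end{align}
The continuity equations give
\[
\gamma_t=-u\cdot\nabla\gamma-y\cdot\nabla g(\tl)-p\nabla\cdot y
-(p-\tilde p)\nabla\cdot\tu+\tilde pF .
\]
Together with \eqref{d3}, this yields
$\|(\gamma_t,e_t)\|_{k-1}\lesssim\|y\|_k+A\cH^{1/2}+|f|_k$. Hence the right-hand
side of \eqref{cross} is at most
\[
C\|y\|_{k-1}X+C\tau^2\|y\|_k^2+C\eps\beta X^2+\cR .
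\]

Next we treat the term containing $\kappa$, in which
$\Delta m=\Delta\gamma-q\nabla\cdot e$. By \eqref{Gam}, for $|\alpha|\le k-1$,
\[
\|\pa\Delta\gamma-p\,\pa\Delta\xi\|\lesssim(\tb+A)X .
\]
Also $\sum_iq_i\rho_i^*\xi_i=\nabla\cdot e-\sum_iq_i(n_i-\rho_i^*\xi_i)$, and
\[
\|\nabla(n-\rho^*\xi)\|_{k-1}
=\|(\trho-\rho^*+n)\nabla\xi+n\nabla\tl\|_{k-1}\lesssim(\tb+A)X .
\]
Since $\|\nabla\nabla\cdot e\|_{k-1}\lesssim X$, it follows that
\[
\kappa\sum_i\rho_i^*\langle\Delta\xi,\Delta m\rangle_{k-1}
\ge c\kappa\|D^2\xi\|_{k-1}^2+\kappa\|\nabla\nabla\cdot e\|_{k-1}^2
-C\eps(\tb+A)X^2 .
\]
We insert this in \eqref{cross} and apply Lemma~\ref{lem:coer}. If $\eps\beta$
is small, we arrive at
\begin{equation}\label{Ck}
\frac{dI}{dt}+cX^2\le C\|y\|_{k-1}^2+C\tau^2\|y\|_k^2+\cR .
\end{equation}

\medskip\noindent\textbf{Step 3. Closing the estimates.}
Let $\mathcal L=K_0H_0+H+KI$ with $K=c_1+C_1\beta^2$. We choose the constants in
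the following order.

First take $C_1$ so large that $K$ times \eqref{Ck} absorbs the term
$C\beta^2X^2$ in \eqref{Ek}. Next, note that $K\tau\le c_1+C_1B\delta_0$. Take
$c_1$ and $\delta_0$ so small that $K|I|\le H/2$ and that the term
$CK\tau^2\|y\|_k^2$ is absorbed by \eqref{Ek}. Finally, by interpolation,
$CK\|y\|_{k-1}^2\le\frac c4\|y\|_k^2+C'\|y\|^2$. Take $K_0$ so large that
\eqref{E0} absorbs the last term.

Then $\mathcal L$ is comparable to $\cH$, and $\mathcal L'+c\cD\le\cR$. Young's
inequality gives
\[
\mathcal L'+c\cD\le CA^2\mathcal L+C\big(\|G\|_k^2+|f^2|_k^2\big)
+C|f^1|_k\mathcal L^{1/2}.
\]
Since $\int_0^TA^2\le C$, Gronwall's lemma proves (i).
\end{proof}

The computations above remain valid when $U$ and $\tilde U$ are not smooth but
have two more derivatives than those appearing in $\cH$ and $\cD$.

\begin{lemma}[Local existence]\label{lem:loc}
For smooth data and $\eps,\tau\in[0,1]$, problem \eqref{S1}--\eqref{S4} has a
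smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
$W_T(\ell-\bar\ell^\eps,u)\to\infty$ as $T\uparrow T^*$.
\end{lemma}

\begin{proof}
The local theory is standard; see \cite{BDD,LM,ZLZ}. We recall the construction.
The field evolves by $E_t=-\nabla\Delta^{-1}\nabla\cdot\sum_iq_i\rho_iu_i$ and
is a lower-order term. For $\tau=0$ the equations for $\ell_i$ are parabolic.
They are quasilinear of second order if $\eps=0$, and semilinear of fourth order
if $\eps>0$.

For $\tau>0$, follow \cite{BDD} and add $-\nu\Delta^2\ell$ to $\ell_t$ and
$-\nu\Delta^2u$ to $u_t$. This gives a semilinear parabolic system. Step 1 above,
with $\tilde U=(\rho^*,0,0)$, uses only the evolution equations. The viscous
terms add at most $C\nu H$ to \eqref{Ek}, with $C$ depending on
$\|\ell\|_{W^{4,\infty}}$. So we can let $\nu\to0$ on a time interval that
depends only on $\eps$, $\tau$, $\inf\rho_0$ and the energy $\cH(0)$ of order
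$6$. The relation \eqref{S3} is preserved in the limit.

The continuation criterion follows from Proposition~\ref{prop}(ii) with
$\tilde U=\bar U^\eps$ and arbitrary $k$.
\end{proof}

\subsection{Large solutions of the drift-diffusion model}

\begin{lemma}\label{lem:DD}
Assume {\rm(H1)} or {\rm(H2)}, $\Lambda\le M$ and $\rho_{i0}\ge1/M$. The solution
$(\rho,u,E)$ of the DD model is global, and $C^{-1}\le\rho_i\le C$. The
perturbations $n=\rho-\bar\rho^0$ and $e=E-\bar E^0$ satisfy
\begin{equation}\label{DDest}
\|(n,e)\|_{L^\infty H^s}+\eps\|n\|_{L^\infty H^{s+1}}
+\|(\nabla n,u,e)\|_{L^2H^s}\le C\Lambda ,
\end{equation}
where $\eps$ is the number that appears in the definition of $\Lambda$.
\end{lemma}

\begin{proof}
We work on $[0,T^*)$, with constants independent of $T^*$, and write $\bar\rho$
for $\bar\rho^0$. Here $E=-\nabla\phi$ and $u_i=-\nabla m_i$, where
$m_i=h_i(\rho_i)+q_i\phi$.

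\medskip\noindent\textbf{Step 1. Energy.}
Put $\Pi_i=\int_{\bar\rho_i}^{\rho_i}(h_i(r)-h_i(\bar\rho_i))\,dr$. Then
\begin{equation}\label{free}
\frac{d}{dt}\Big(\sum_i\int\Pi_i+\frac12\|e\|^2\Big)+\sum_i\int\rho_i|u_i|^2=0 .
\end{equation}
Since $\Pi_i$ is convex in $\rho_i$, it follows that
\begin{equation}\label{tails}
\|e\|+\int(\rho_i-2\sup\bar\rho_i)_+
+\big|\{\rho_i<\tfrac12\inf\bar\rho_i\}\big|\le C .
\end{equation}

\medskip\noindent\textbf{Step 2. Upper bound.}
We have
\begin{equation}\label{nondiv}
\partial_t\rho_i=\Delta P_i(\rho_i)-q_iE\cdot\nabla\rho_i
-q_i\rho_i(\rho_a-\rho_b-\cC).
\end{equation}
Assume (H1). At a positive maximum of $\rho_i-\rho_i^*$, taken over both $x$ and
$i$, the last term of \eqref{nondiv} is nonpositive. So this maximum does not
increase, and $\rho_i\le C$.

Assume (H2). The same argument applied to $\rho_i$ gives
$\rho_i\le C\exp(\|\cC\|_{L^\infty}t)$, which suffices for $t\le2$. Fix
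$L_*\ge2\max_i\sup\bar\rho_i$ such that $P_i'\ge c$ on $[L_*,\infty)$. For
$L\ge L_*$, test \eqref{DD} with $z_i=(\rho_i-L)_+$. Put
$\Psi_i=\frac12z_i^2+Lz_i$, which is the same nondecreasing function of $\rho_i$
for both species. Then
\begin{equation}\label{trunc}
\frac12\frac d{dt}\|z\|^2+c\|\nabla z\|^2
\le-\int(\Psi_a-\Psi_b)(\rho_a-\rho_b-\cC)\le C\sum_i\int(z_i^2+Lz_i).
\end{equation}
For $L=L_*$, the bound \eqref{tails} and Nash's inequality give $\|z\|\le C$ for
all times.

Now let $[t_0,t_0+2]\subset[0,T^*)$ and $L\ge L_*$, and put
\begin{gather*}
t_j=t_0+1-2^{-j},\qquad L_j=L(2-2^{-j}),\\
z^j=(\rho-L_j)_+,\qquad Y_j=\int_{t_j}^{t_0+2}\|z^j\|^2 .
\end{gather*}
We have $L_{j+1}z^{j+1}\le2^{j+2}(z^j)^2$. So \eqref{trunc} bounds the square of
the norm of $z^{j+1}$ in $L^\infty L^2\cap L^2\dot H^1$ on $[t_{j+1},t_0+2]$ by
$C2^jY_j$. This space embeds in $L^{10/3}_{t,x}$. The space-time measure of
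$\{z^{j+1}>0\}$ is at most $C4^jL^{-2}Y_j$. By H\"older's inequality,
\[
Y_{j+1}\le C4^jL^{-4/5}Y_j^{7/5}.
\]
Since $Y_0\le C$, we get $Y_j\to0$ for a large fixed $L$. Thus $\rho_i\le2L$ on
$[t_0+1,t_0+2]$, and $\rho_i\le C$ for all times.

In both cases \eqref{free} now gives $\|n\|\le C$. Hence $\nabla\cdot e$ is
bounded in $L^2\cap L^\infty$, and $E$ and $\phi$ are bounded in $L^\infty$. By
\eqref{nondiv} and the minimum principle,
\begin{equation}\label{expdec}
\inf\rho_i(t)\ge\exp(-C(t-t'))\inf\rho_i(t')\qquad(t\ge t').
\end{equation}

\medskip\noindent\textbf{Step 3. Lower bound.}
We claim that for some constant $L\in(0,\frac12\inf\bar\rho_i]$,
\begin{equation}\label{lowset}
\int_0^{T^*}|\{\rho_i<L\}|\,dt\le C .
\end{equation}
By \eqref{tails}, it suffices to bound the time integral of
$|\{\rho_i<L\}|^{1/3}$. By Sobolev's inequality, it is then enough to find
$w\in L^6$ with $w\ge c$ on $\{\rho_i<L\}$ and $\int\|\nabla w\|^2dt\le C$.

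Under (H2), take $w=\min((-m_i)_+,1)$. Where $m_i>-1$ we have
\[
\rho_i\ge h_i^{-1}\big(-1-\sup_t\|\phi\|_{L^\infty}\big)\ge c .
\]
So \eqref{free} bounds $\nabla w$, and $w=1$ where $\rho_i<c$. Under (H1), take
$w=\min((\rho_i^*-\rho_i)_+,\rho_i^*/2)$ and use the identity
\[
\frac d{dt}\sum_i\int\Big(\rho_i\log\frac{\rho_i}{\rho_i^*}-\rho_i+\rho_i^*\Big)
+\sum_i\int\frac{P_i'(\rho_i)}{\rho_i}|\nabla\rho_i|^2+\|\nabla\cdot E\|^2=0 .
\]
This proves \eqref{lowset}.

Fix $i$ and an interval $[t_0,t_0+2]\subset[0,T^*)$, and keep the times $t_j$.
Set
\begin{gather*}
L_j=\tfrac L2(1+2^{-j}),\qquad Z_j(r)=\min\{(L_j-r)_+,L_j-L/4\},\\
\Phi_j(r)=\int_r^\infty Z_j,\qquad Y_j=\int_{t_j}^{t_0+2}|\{\rho<L_j\}|\,dt .
\end{gather*}
Then $\frac12Z_j^2\le\Phi_j\le L^2\mathbf 1_{r<L_j}$. The function $\Phi_j''$ is
the indicator of $(L/4,L_j)$, an interval on which $P'\ge c$. Since $E$ is
bounded,
\[
\frac d{dt}\int\Phi_j(\rho)+c\|\nabla Z_j(\rho)\|^2\le C|\{\rho<L_j\}| .
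\]
As before, the integral of $Z_j(\rho)^{10/3}$ over $[t_{j+1},t_0+2]\times\R^3$
is at most $C(2^jY_j)^{5/3}$. On $\{\rho<L_{j+1}\}$ we have
$Z_j(\rho)\ge2^{-j-2}L$. Hence
\[
Y_{j+1}\le C\,32^jY_j^{5/3}.
\]
So there is $\nu>0$ such that $Y_0\le\nu$ implies $\rho\ge L/2$ on
$[t_0+1,t_0+2]$. By \eqref{lowset}, the condition $Y_0\le\nu$ fails for at most
$C/\nu$ of the intervals $[2l,2l+2]$. Every time therefore lies within a bounded
distance after $0$ or after a time at which $\rho\ge L/2$. Now \eqref{expdec}
gives $\rho_i\ge c$.

\medskip\noindent\textbf{Step 4. Sobolev bounds.}
Equation \eqref{DD} is now uniformly parabolic with a bounded drift. By the De
Giorgi--Nash theorem \cite[Ch.~III, \S10]{LSU}, $\rho$ is uniformly H\"older
continuous up to $t=0$. The function $\vartheta=P(\rho)$ solves
\[
\vartheta_t=P'(\rho)\Delta\vartheta-qE\cdot\nabla\vartheta
-q\rho P'(\rho)\nabla\cdot E .
\]
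The leading coefficient is uniformly continuous, the other coefficients and the
source are bounded, and the initial value is bounded in $W^{2,6}$ on unit balls.
The local $W^{2,1}_6$ estimate \cite[Ch.~IV, \S\S9--10]{LSU} and the parabolic
Sobolev embedding give $\|\nabla\rho\|_{L^\infty}\le C$.

Next we apply $\pa$, with $1\le|\alpha|\le3$, to
\[
n_t=\nabla\cdot\big(P'(\rho)\nabla n+(P'(\rho)-P'(\bar\rho))\nabla\bar\rho
-q\rho e-qn\bar E^0\big).
\]
By Lemma~\ref{lem:calc}, $\pa$ of the bracket differs from $P'(\rho)\nabla\pa n$
by a term whose $L^2$ norm is at most $C(\|\nabla n\|_2+\|e\|)$. Testing with
$\pa n$ and interpolating, we get
\begin{equation}\label{H3}
\frac d{dt}\|\nabla n\|_2^2+c\|\nabla n\|_3^2\le C\big(\|\nabla n\|^2+\|e\|^2\big).
\end{equation}
Since $\|n\|+\|e\|\le C$, one more interpolation gives $\|n\|_3\le C$.

Lemma~\ref{lem:coer} now applies with $k=1$ and $\tilde U=\bar U^0$. It bounds
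the right-hand side of \eqref{H3} by $C\|u\|^2$, which is integrable in time by
\eqref{free}. Thus $\nabla n$ and $u=-\nabla\gamma+qe$ are bounded in $L^2H^3$,
and $W_T(\ell-\bar\ell^0,u)\le C$. By Lemma~\ref{lem:loc}, $T^*=\infty$.

Finally, apply Proposition~\ref{prop}(i) with both parameters equal to zero,
$\tilde U=\bar U^0$, and $k=s,s+1$. Together with
$\|\nabla n\|_s\lesssim\|\nabla\gamma\|_s\le\|u\|_s+\|e\|_s$, this gives
\eqref{DDest}.
\end{proof}

\subsection{Global existence and the asymptotic limits}\label{sec:final}

Let $U'$ be a global solution in one of the cases (I)--(III). We shift it by the
difference of the equilibria and add the layer \eqref{layer}:
\begin{equation}\label{ref}
\trho=\rho'+d,\quad d=\bar\rho^\eps-\bar\rho^{\eps'},\qquad\tu=u'+u^L,\qquad
\tilde E=E'+\bar E^\eps-\bar E^{\eps'} .
\end{equation}
Then \eqref{S3} holds exactly. The shift is needed because otherwise the
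residual would not decay in time.

\begin{lemma}\label{lem:res}
Let $U'$ be given by Lemma~\ref{lem:DD} in case {\rm(I)}, and let it satisfy
\eqref{main} in cases {\rm(II)} and {\rm(III)}. Take $k$ and $\omega$ from the
table. Then $C^{-1}\le\trho\le C$ and
$\sup_t\tb+\|\tu\|_{L^2H^r}\le C\Lambda$. Moreover, \eqref{approx} holds with
$f=f^1+f^2$ and
\[
\cH(0)^{1/2}+\|G\|_{L^2H^k}+\big\||f^1|_k\big\|_{L^1(0,\infty)}
+\big\||f^2|_k\big\|_{L^2(0,\infty)}\le C\omega .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:eq}, $\|d\|_{s+2}\le C(\eps^2-\eps'^2)\Lambda$. This gives the
pointwise bounds on $\trho$ when $\delta$ is small. In the three cases we have
$r\le s$, $r\le s-1$ and $r\le s-2$ respectively. The bound on $\tb$ therefore
follows from \eqref{DDest} or \eqref{main}.

Suppose that $\tau'=0<\tau$. Equation \eqref{S2} for $U'$ gives
$\|u'\|_{k+1}+\eps\|u'\|_{k+2}\le C\Lambda$ at all times. Hence
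\[
|z_0|_k\lesssim\|v_0\|_s+\tau\Lambda,\qquad\|z_0\|_r\lesssim\Lambda .
\]
The second bound uses $r\le k+2$ and
$\tau\|S_\tau w\|_{k+2}\lesssim\|w\|_{k+1}$. It gives
$\|u^L\|_{L^2H^r}\lesssim\Lambda$. Also
\[
\tau\|y(0)\|_k=\tau\|(1-S_\tau)u'(0)\|_k\lesssim\tau^2\Lambda .
\]
If $\tau'=\tau$, then $\tau y(0)=0$. In all cases $\xi(0)$ and $e(0)$ come only
from the shift. So $\cH(0)^{1/2}\lesssim\omega$.

The residual flux is $f^1+f^2$, with $f^1=\trho u^L$ and $f^2=du'$. We have
\[
\int_0^\infty|f^1|_k\lesssim\tau|z_0|_k,\qquad
|f^2|_k\lesssim\|d\|_{s+2}\|u'\|_s ,
\]
which gives the required bounds.

Since $\tau^2u^L_t+u^L=0$, the other residual is
\[
-G=(\tau^2-\tau'^2)(u'_t+u'\cdot\nabla u')
+\tau^2(u^L\cdot\nabla\tu+u'\cdot\nabla u^L)+\nabla R .
\]
Here $R=0$ in case (III). In the other cases, put $n'=\rho'-\bar\rho^0$.
Subtracting the two equilibrium equations, we find
\[
R=d\,n'\int_0^1\!\!\int_0^1h''(\bar\rho^0+\theta d+\theta'n')\,d\theta\,d\theta'
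-\kappa\big(Q(\log(\bar\rho^\eps+n'))-Q(\log\bar\rho^\eps)\big).
\]
Lemma~\ref{lem:calc} gives $\|\nabla R\|_k\lesssim\eps^2\|\nabla n'\|_{k+2}$.
This is $O(\eps^2\Lambda)$ in $L^2(0,\infty)$, by \eqref{DDest} in case (I) and
by \eqref{main} in case (II).

The terms containing $u^L$ are bounded in $H^k$ by
$C\tau|z_0|_k(\|\tu\|_r+\|u'\|_s)$, which is $O(\omega)$ in $L^2(0,\infty)$.
The first term of $G$ is present only when $\tau'=0$. In that case
$u'=-\nabla g(\ell')+qE'+\frac{\eps'^2}4\nabla Q(\ell')$, while
$\|(\ell'_t,E'_t)\|_{s-1}\lesssim\|u'\|_s$. Hence
$\|u'_t\|_k+\|u'\cdot\nabla u'\|_k\lesssim\|u'\|_s$, where $k=s-2$ if $\eps'=0$
and $k=s-4$ otherwise. So this term is $O(\tau^2\Lambda)$ in $L^2H^k$.
\end{proof}

\noindent\textbf{Proof of Theorems \ref{th1} and \ref{th2}.}
First let the data be smooth. Let $U$ be the local solution and let $\tilde U$
be given by \eqref{ref} in case (I). Introduce
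\[
V_j(\xi,y)=\|\xi\|_{L^\infty H^j}+\|(\nabla\xi,\eps D^2\xi)\|_{L^2H^{j-1}}
+\|y\|_{L^2H^j}
\]
on $[0,T]$. The inequalities
$\|w\|_{L^\infty}\lesssim\|w\|^{1/4}\|w\|_2^{3/4}$ and
$\|\xi\|_{L^\infty}\lesssim\|\nabla\xi\|_1$ give
\begin{equation}\label{interp}
W_T\lesssim V_1^{1/4}V_3^{3/4}.
\end{equation}
Since $\trho-\bar\rho^\eps=\rho'-\bar\rho^0$, Lemmas~\ref{lem:DD} and
\ref{lem:res} show that $V_3(\tl-\bar\ell^\eps,\tu)\le C\Lambda$.

Suppose that $W_T(\ell-\tl,u-\tu)\le1$. This holds for small $T$, because
$\|\xi(0)\|_3\lesssim\eps^2\Lambda\le\delta$. Then
$W_T(\ell-\bar\ell^\eps,u)\le C$, where $C$ depends on $M$ but not on $\delta$
or $T$. We apply Proposition~\ref{prop}(i) twice, each time with
$\beta=C\Lambda$. Its smallness condition follows from \eqref{cond} when
$\delta$ is small.

Comparing $U$ with $\bar U^\eps$ at order $k=s$, we get \eqref{main} on $[0,T]$.
In particular $V_3(\ell-\tl,u-\tu)\le C\Lambda$. Comparing $U$ with $\tilde U$
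at order $k=s-2\ge1$ and using Lemma~\ref{lem:res}, we get
\[
V_1(\ell-\tl,u-\tu)\le V_{s-2}(\ell-\tl,u-\tu)\le C\omega\le C\delta .
\]
By \eqref{interp}, $W_T(\ell-\tl,u-\tu)\le C\delta^{1/4}\le\frac12$ if $\delta$
is small. By continuity this bound holds for all $T<T^*$, and
Lemma~\ref{lem:loc} gives $T^*=\infty$. Thus \eqref{main} holds globally. The
second comparison, together with Lemma~\ref{lem:eq}, also gives \eqref{rate} in
case (I).

In cases (II) and (III), the solution $U'$ exists and satisfies \eqref{main} by
what we have just proved. So \eqref{hyp} holds for $U$ and the approximate
solution \eqref{ref}. After decreasing $\delta$, Proposition~\ref{prop}(i) and
Lemma~\ref{lem:res} give \eqref{rate}.

For general data, convolve $\rho_0$, $v_0$, $E_0$ and $\cC$ with the same
nonnegative mollifier. This preserves \eqref{S3}, \eqref{cond} and (H1). By the
Aubin--Lions lemma, a subsequence of the corresponding solutions and equilibria
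converges locally to a solution and an equilibrium. The bounds \eqref{main} and
\eqref{rate} pass to the limit. Uniqueness follows from
Proposition~\ref{prop}(ii) with $k=1$, taking one solution as $\tilde U$.

Finally, by \eqref{main} and the equations, the functions
$\|\nabla(\rho-\bar\rho^\eps)\|^2$, $\|E-\bar E^\eps\|^2$ and $\tau^2\|u\|^2$ are
integrable on $(0,\infty)$, and so are their derivatives. They therefore tend to
zero. Interpolation with \eqref{main} gives the convergence in $L^\infty$.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{th3}.}
Let $U'=U^{0,0}$ and $y=u-u'-u^L$.

(i) The continuity equations give
\[
(\rho-\rho')(\tau^2)=-\nabla\cdot\int_0^{\tau^2}
\big(\rho u^L+\rho y+(\rho-\rho')u'\big)\,dt .
\]
By \eqref{rate}, the contribution of $y$ is $O(\tau(\tau+\eps^2))$ in $L^2$.
That of $u'$ is $O(\tau^2)$. On $[0,\tau^2]$ we have
$\|\rho-\rho_0\|_2\lesssim\int_0^{\tau^2}\|u\|_3\lesssim\tau$. Also
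$\int_0^{\tau^2}u^L=\tau(1-\exp(-1))z_0$, and $z_0\to v_0$ in $H^1$. This proves
(i).

(ii) Take $\rho_{i0}=\rho_i^*+\chi$, where $0\le\chi\in C_c^\infty$ and
$\chi=x_1^4$ near the origin. Then $E_0=0$. Eliminating the momentum from
\eqref{S1}--\eqref{S2} for $i=a$ gives
\begin{equation}\label{wave}
\rho_t-\Delta P(\rho)+\nabla\cdot(\rho E)=-\tau^2T_1-\kappa T_2,
\end{equation}
where
\[
T_1=\rho_{tt}-\nabla^2:(\rho u\otimes u),\qquad
T_2=\nabla^2:(\rho\nabla^2\log\rho).
\]
Let $T_1',T_2'$ be the same expressions for the smooth solution $U'$. At $t=0$
and near $x=0$,
\[
\partial_t\rho_i'=12P_i'(\rho_i^*)x_1^2+O(x_1^6),\qquad u_i'=O(|x_1|^3).
\]
Hence $T_1'(0,0)=24P_a'(\rho_a^*)^2>0$ and $T_2'(0,0)=24>0$. Choose a nonzero
test function $\Phi\ge0$ supported in a part of $\{t>0\}$ where both $T_1'$ and
$T_2'$ are positive.

Since $v_0=0$, we have $\|u^L\|_{L^2L^2}=O(\tau)$. So \eqref{rate} and
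\eqref{main} imply $T_j\to T_j'$ in the sense of distributions. The right-hand
side of \eqref{wave}, tested with $\Phi$, is therefore at most
$-c(\tau^2+\eps^2)$. The left-hand side vanishes for $U'$, and
$\|E-E'\|_{L^6}\lesssim\|\rho-\rho'\|$. Hence the left-hand side, tested with
$\Phi$, is at most $C\sup_t\|\rho-\rho'\|$ in absolute value. This proves
(ii).\qed

\medskip\noindent\textbf{Proof of Theorem \ref{th4}.}
Assume (b). Then $\partial_t\rho$ is bounded in $L^2H^{s-1}$, and
$\tau^2(u_t+u\cdot\nabla u)\to0$ in the sense of distributions. The Aubin--Lions
lemma gives a solution as in (a).

Assume (a), and let $\tilde U$ be given by \eqref{ref} in case (III). The
equilibrium is constant and $d=0$, so the proof of Lemma~\ref{lem:res} needs no
smallness. By \eqref{main} for $U'$, we have $\tb\in L^2(0,\infty)$ and
$V_3(\tl-\log\rho^*,\tu)\le C$. We may therefore take $\beta=0$ in
Proposition~\ref{prop}, both for $\tilde U$ and for the constant state. The
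condition $(\eps+\tau)\beta\le\delta_0$ is then void.

Let $U$ be the solution with mollified data, and repeat the continuity argument
above with $k=s-4\ge1$ in the second comparison. We get
$V_{s-4}(\ell-\tl,u-\tu)\le C\omega+o(1)$, where $o(1)$ tends to zero with the
mollification parameter. Since $\omega=O(\tau)$, the argument closes for small
$\tau$. Removing the mollification gives (b) and \eqref{rate}.\qed

\end{document}
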